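# Resonance chains on three-funneled surfaces from a 4×4 determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weich proved that the rescaled resonances of a three-funneled hyperbolic surface with wide funnels converge to the zeros of an explicit polynomial in $e^{-s}$. We give a short, elementary proof. The zeta function is the determinant of an explicit infinite matrix. As the funnels widen, all but four columns of this matrix become negligible, and the remaining $4\times4$ determinant tends to Weich's polynomial. A single inequality gives both the analytic continuation of his generalized zeta function and its limit, with an exponential error term.

## 1. Introduction

Let $X$ be the hyperbolic surface of genus zero with three funnels, bounded by closed geodesics of lengths $l_1,l_2,l_3$. Its *resonances* are the poles of the meromorphic continuation of $(\Delta_X-s(1-s))^{-1}$. Resonances and zeros are always counted with multiplicity.

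The common perpendiculars of the three pairs of funnel boundaries, extended into the funnels, are the *seams* of $X$. They cut a closed geodesic $\gamma$ into arcs, each joining two seams. Such an arc is a *half-turn* around the funnel that both seams enter. As in [W], the winding number $w_k(\gamma)$ is half the number of half-turns around funnel $k$.

Given integers $n_1,n_2,n_3\ge0$, put $\mathbf n(\gamma)=\sum_k n_kw_k(\gamma)$. For $|z|\le1$ and $\operatorname{Re}s$ large, define
$$
d(s,z)=\prod_{\gamma}\prod_{k\ge0}\left(1-z^{\mathbf n(\gamma)}e^{-(s+k)l(\gamma)}\right),
$$
where $\gamma$ runs over the primitive oriented closed geodesics and $l(\gamma)$ is the length. Then $Z(s)=d(s,1)$ is the Selberg zeta function. Weich's polynomial can be written as
$$
P(x)=(1-x^{n_1}-x^{n_2}-x^{n_3})^2-4x^{n_1+n_2+n_3}.
$$

**Theorem.**

**(a)** *For all $l_1,l_2,l_3>0$, the function $d$ extends holomorphically to $\mathbb C^2$.*

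*Now assume the triangle condition*
$$
\kappa:=\min_{\{i,j,k\}=\{1,2,3\}}(n_i+n_j-n_k)>0,
$$
*and let $l_k=n_k\ell$ and $\varepsilon=e^{-\kappa\ell/4}$.*

**(b)** *For every $R>0$, as $\ell\to\infty$,*
$$
d(s/\ell,z)=P(ze^{-s})+O(\varepsilon)
$$
*uniformly for $|z|\le R$, $\operatorname{Re}s\ge-R$ and $|s|\le\ell/\varepsilon$. In particular, this holds uniformly on bounded subsets of $\mathbb C^2$.*

**(c)** *Let $U\subset\mathbb C$ be bounded and open. Suppose that $P(e^{-s})$ has $N$ zeros in $U$ and none on $\partial U$. Then for all large $\ell$, the function $Z(s/\ell)$ has exactly $N$ zeros in $U$. The number of $s\in U$ for which $s/\ell$ is a resonance is $N$ if $0\notin U$, and $N-1$ if $0\in U$.*

Parts (a), (b) and (c) give Theorems 1.2, 1.3 and 1.1 of [W], with one necessary correction. Theorem 1.1 there states the resonance count $N$ also when $0\in U$. Its proof counts zeros of $Z$, and one zero of $Z$ at the origin is topological and does not come from a resonance.

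### Previous proofs

Borthwick [B1] discovered the chains numerically, and Barkhofen, Faure and Weich [BFW] related them to the generalized zeta function.

Weich [W] proved the theorem without an error term. He constructs a "flow-adapted" system of six discs, proves a coding theorem for it, and finds the asymptotics of its radii by hexagon geometry. He then bounds the cycle expansion using Grothendieck's theory. Finally he obtains $P$ from cancellations among the 180 closed words of lengths 2, 4 and 6.

Three later papers extend the result.

- Pollicott and Vytnova [PV] treat $n_1=n_2=n_3$ on regions of exponentially growing height, also using cycle expansions.
- Li, Matheus, Pan and Tao [LMPT] prove convergence to an Ihara zeta function for a wide class of degenerating Schottky groups. They use non-Archimedean Schottky groups acting on the Berkovich line, and intermediate zeta functions built from expansions of all geodesic lengths. Their statement about resonances excludes the origin.
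- Talbott [T] extends Weich's method to other topologies by means of spine graphs.

For $n_1=n_2=n_3=1$, both [LMPT] and [T] obtain the error $O_\eta(e^{-(1-\eta)\ell/4})$ on compact sets, for every $\eta>0$.

### What is new

The contribution is a simpler proof. It uses the two usual generators of the group, and it truncates the *matrix* of the transfer operator instead of the cycle expansion. The only geometric asymptotics needed follow from four explicit numbers, listed in (3). There is no flow-adapted system, no enumeration of words, no nuclear operator theory, no non-Archimedean geometry, and no asymptotic analysis of the length spectrum.

The error term comes at no extra cost. In the symmetric case it is $O(e^{-\ell/4})$. We do not attempt the generality of [LMPT] or [T].

The tools are classical. The determinant in §2 is von Koch's (see [GGK]). The trace computation in §4 is Ruelle's [R]; see [GLZ, B2] for Schottky groups. Monomial bases of Hardy spaces are used for transfer operators in [JP], for example. Approximating a transfer operator by a finite matrix of derivatives is the idea behind McMullen's eigenvalue algorithm [M].

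Besides basic complex analysis, Hadamard's determinant inequality and the standard description of Schottky surfaces recalled in §3, we quote one result. As in [W], it serves only to pass from zeros to resonances.

> **Divisor theorem** ([PP]; [BJP, Theorem 1.1]). For a convex cocompact hyperbolic surface of Euler characteristic $\chi$, the order of $Z$ at a point $s$ is the multiplicity of $s$ as a resonance, plus $(2k+1)(-\chi)$ if $s=-k$ for an integer $k\ge0$.

## 2. Infinite determinants

Let $T=(T_{\alpha\beta})$ be a matrix with a countable index set. Suppose that column $\beta$ has Euclidean norm at most $b_\beta$, and that $b=\sum_\beta b_\beta<\infty$. For a finite set $F$ of indices, let $T_F$ be the corresponding principal submatrix. Define
$$
\det(1-T)=\sum_{F\text{ finite}}(-1)^{|F|}\det T_F ,
$$
where the empty set contributes $1$. For a finite matrix this is the usual determinant.

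**Lemma 1.** *The series converges absolutely, and for every finite set $E$ of indices,*
$$
|\det(1-T)-\det(1-T_E)|\le e^b\sum_{\beta\notin E}b_\beta. \tag{1}
$$
*If $\sum_{p\ge1}|\operatorname{tr}T^p|<\infty$, then $\det(1-T)=\exp\big(-\sum_{p\ge1}\frac1p\operatorname{tr}T^p\big)$.*

*Proof.* Hadamard's inequality gives $|\det T_F|\le\prod_{\beta\in F}b_\beta$. So the series is dominated by $\prod_\beta(1+b_\beta)\le e^b$, and the sets $F$ containing a given index $\beta$ contribute at most $b_\beta e^b$. The sets $F\subset E$ contribute exactly $\det(1-T_E)$. This proves (1).

The series $\operatorname{tr}T^p=\sum T_{\alpha_1\alpha_2}\cdots T_{\alpha_p\alpha_1}$ is dominated term by term by $\sum b_{\alpha_1}\cdots b_{\alpha_p}=b^p$. For $|t|<1/b$ we may therefore let $E$ exhaust the index set in the finite-dimensional identity
$$
\det(1-tT_E)=\exp\Big(-\sum_{p\ge1}\frac{t^p}{p}\operatorname{tr}\,(T_E)^p\Big).
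$$
This gives the same identity for $T$ near $t=0$. Under the hypothesis, both sides are holomorphic for $|t|<1$ and continuous for $|t|\le1$. Hence they agree at $t=1$. ∎

## 3. The surface

In this section and the next, $l_1,l_2,l_3>0$ are arbitrary. Put $c_k=\cosh(l_k/2)$ and $h_k=\sinh(l_k/2)$. The standard model [B1, W] is $X=\langle S_1,S_2\rangle\backslash\mathbb H$, where
$$
S_1=\begin{pmatrix}c_1&h_1\\h_1&c_1\end{pmatrix},\qquad
S_2=\begin{pmatrix}c_2&ah_2\\h_2/a&c_2\end{pmatrix},\qquad
a+\frac1a=\frac{2(c_1c_2+c_3)}{h_1h_2}. \tag{2}
$$
The condition on $a>0$ says that $\operatorname{tr}S_1S_2^{-1}=-2c_3$. The three funnel boundaries correspond to $S_1$, $S_2$ and $S_1S_2^{-1}$.

**Discs.** From now on $i,j\in\{1,2,-1,-2\}$. Call the pair $(i,j)$ *admissible* if $j\ne-i$. Put $S_{-j}=S_j^{-1}$ and
$$
r_{\pm1}=1/h_1,\qquad r_{\pm2}=a/h_2,\qquad m_{\pm1}=\pm r_1c_1,\qquad m_{\pm2}=\pm r_2c_2 .
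$$
Let $D_j$ be the disc with centre $m_j$ and radius $r_j$. Then
$$
S_j(u)=m_j-\frac{r_j^2}{u+m_j},
$$
so $S_j$ maps the exterior of $D_{-j}$ onto $D_j$.

For admissible $(i,j)$, put
$$
Q_{ij}=\frac{(m_i+m_j)^2}{r_ir_j}=Q_{ji}=Q_{-i,-j}.
$$
We have $m_1^2=r_1^2+1$ and $m_2^2=r_2^2+a^2$, while (2) says that $1+a^2=2r_1r_2(c_1c_2+c_3)$. With $\tau=r_1/r_2+r_2/r_1$, this gives
$$
Q_{11}=4c_1^2,\qquad Q_{22}=4c_2^2,\qquad Q_{1,-2}=2c_3+\tau,\qquad Q_{12}=4c_1c_2+2c_3+\tau. \tag{3}
$$
In each case $Q_{ij}>2+r_i/r_j+r_j/r_i$, that is, $|m_i+m_j|>r_i+r_j$. So the four discs have disjoint closures, and the group is a Schottky group with fundamental domain $\mathcal F=\mathbb H\setminus\bigcup_jD_j$.

**Closed geodesics.** A *closed word* of length $p\ge1$ is a sequence $(i_0,\dots,i_p)$ with $i_p=i_0$ in which all consecutive pairs are admissible. It represents the closed geodesic $\gamma$ given by the conjugacy class of $S_{i_p}\cdots S_{i_1}$.

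We use the standard coding for Schottky groups (see [B2, Chapter 15]). Closed words up to rotation correspond bijectively to oriented closed geodesics, and repeating a word repeats the geodesic. Each consecutive pair $(i,j)$ corresponds to one crossing of $\mathcal F$ by $\gamma$, between $\partial D_i$ and $\partial D_{-j}$.

**Winding numbers.** Let $R_0,R_1,R_2$ be the reflections in the imaginary axis, in $\partial D_1$ and in $\partial D_2$. Then $S_1=R_1R_0$, $S_2=R_2R_0$ and $S_1S_2^{-1}=R_1R_2$. The axis of each product is the common perpendicular of its two mirrors, so the three mirrors project to the seams.

A crossing with $ij<0$ stays on one side of the imaginary axis, and is a half-turn around funnel 3. A crossing with $ij>0$ meets that axis once, and consists of half-turns around funnels $|i|$ and $|j|$. Therefore
$$
2\mathbf n(\gamma)=\nu_{i_0i_1}+\dots+\nu_{i_{p-1}i_p},\qquad
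\nu_{ij}=\begin{cases}n_{|i|}+n_{|j|}&\text{if } ij>0,\\ n_3&\text{if } ij<0.\end{cases} \tag{4}
$$
This sum equals $2(n_{|i_1|}+\dots+n_{|i_p|})$, plus $n_3-n_1-n_2$ for each change of sign in the word. A closed word has an even number of sign changes, so $\mathbf n(\gamma)$ is an integer.

## 4. The matrix, and proof of (a)

Use the coordinate $\zeta=(u-m_i)/r_i$ on $D_i$. For admissible $(i,j)$, put $t_{ij}=r_i/(m_i+m_j)$. The map $S_j:D_i\to D_j$ becomes
$$
\phi_{ij}(\zeta)=\frac{-t_{ji}}{1+t_{ij}\zeta}.
$$
Since $|t_{ij}|+|t_{ji}|<1$, this map is holomorphic near the closed unit disc, and on that disc
$$
|\phi_{ij}|\le\rho:=\max_{j\ne-i}\frac{|t_{ji}|}{1-|t_{ij}|}<1.
$$
For $(s,y)\in\mathbb C^2$ define, using principal powers,
$$
g_{ij}(\zeta)=y^{\nu_{ij}}\phi_{ij}'(\zeta)^s=y^{\nu_{ij}}\,Q_{ij}^{-s}\,(1+t_{ij}\zeta)^{-2s}. \tag{5}
$$
Let $G$ be the maximum of all the $|g_{ij}|$ on the closed unit disc.

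Let $H^2$ be the Hardy space of the unit disc, with orthonormal basis $1,\zeta,\zeta^2,\dots$. On the sum of four copies of $H^2$, define
$$
(Lf)_i=\sum_{j\ne-i}g_{ij}\cdot(f_j\circ\phi_{ij}).
$$
Let $e_{j,k}$ be the basis vector $\zeta^k$ in copy $j$. The components of $Le_{j,k}$ are $g_{ij}\phi_{ij}^k$ for the three indices $i\ne-j$, and $0$ for $i=-j$. Hence
$$
\|Le_{j,k}\|\le2G\rho^k.
$$
So $L$ is bounded and Lemma 1 applies to its matrix. Let $L_K$ be the $4K\times4K$ corner with $k<K$. Then (1) reads
$$
\boxed{\;|\det(1-L)-\det(1-L_K)|\le b\,e^b\rho^K,\qquad b=\frac{8G}{1-\rho}.\;} \tag{6}
$$
Part (a) will follow by letting $K\to\infty$, and part (b) by taking $K=1$.

**Lemma 2.** *For $|y|\le1$ and $\operatorname{Re}s$ large, $\det(1-L)=d(s,y^2)$.*

*Proof.* By the chain rule and (4), the diagonal blocks of $L^p$ are sums of operators $f\mapsto g\cdot(f\circ\phi)$, one for each closed word of length $p$. Here
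$$
\phi=\phi_{i_{p-1}i_p}\circ\dots\circ\phi_{i_0i_1},\qquad g=y^{2\mathbf n(\gamma)}(\phi')^s,
$$
with $\log\phi'$ real on $[-1,1]$. The map $\phi$ is $S_{i_p}\cdots S_{i_1}$ written in the coordinate of $D_{i_0}$.

By Rouché's theorem, $\zeta-\phi(\zeta)$ has exactly one zero $\zeta_0$ in the unit disc, and by symmetry it is real. On $D_i$ we have $|S_j'|=|\phi_{ij}|^2\le\rho^2$. So $\zeta_0$ is the attracting fixed point, and $\phi'(\zeta_0)=e^{-l(\gamma)}\le\rho^{2p}$. The word therefore contributes
$$
\sum_{k\ge0}\frac1{2\pi\mathrm i}\oint_{|\zeta|=1}\frac{g\,\phi^k}{\zeta^{k+1}}\,d\zeta
=\frac1{2\pi\mathrm i}\oint_{|\zeta|=1}\frac{g(\zeta)\,d\zeta}{\zeta-\phi(\zeta)}
=\frac{y^{2\mathbf n(\gamma)}e^{-sl(\gamma)}}{1-e^{-l(\gamma)}}
$$
to $\operatorname{tr}L^p$. There are at most $4^p$ closed words of length $p$. So the sum over all closed words converges absolutely once $4\rho^{2\operatorname{Re}s}<1$.

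If $\gamma$ is primitive with word length $p_0$, its $q$-fold repetition is represented by exactly $p_0$ closed words, each of length $qp_0$. Expanding $(1-e^{-ql(\gamma)})^{-1}$ as a geometric series, we get
$$
\sum_{p\ge1}\frac{\operatorname{tr}L^p}{p}
=\sum_{\gamma\text{ primitive}}\ \sum_{k\ge0}\ \sum_{q\ge1}\frac1q\left(y^{2\mathbf n(\gamma)}e^{-(s+k)l(\gamma)}\right)^q .
$$
The sum over $q$ is $-\log(1-y^{2\mathbf n(\gamma)}e^{-(s+k)l(\gamma)})$, so Lemma 1 finishes the proof. ∎

*Proof of (a).* The entries of $L_K$ are entire in $(s,y)$, and $G$ is locally bounded. By (6), $\det(1-L)$ is a locally uniform limit of entire functions, so it is entire. By Lemma 2 and the identity theorem, it is even in $y$. It is therefore an entire function of $s$ and $z=y^2$, and it extends $d$. ∎

## 5. The limit: proofs of (b) and (c)

*Proof of (b).* Implied constants depend only on $n_1,n_2,n_3$ and $R$. The triangle condition gives
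$$
e^{(l_3-l_1-l_2)/2}\le\varepsilon^2,\qquad e^{(|l_1-l_2|-l_3)/2}\le\varepsilon^2,\qquad e^{-l_k/2}\le\varepsilon^2 .
$$
The last bound holds because adding two of the triangle inequalities gives $n_k\ge\kappa$.

By (2), $a\to1$. Since $r_1/r_2=h_2/(ah_1)$, it follows that $\tau=O(e^{|l_1-l_2|/2})=O(\varepsilon^2e^{l_3/2})$. The four formulas (3) now say that
$$
Q_{ij}=e^{\nu_{ij}\ell/2}\big(1+O(\varepsilon^2)\big).
$$
Moreover, $t_{ij}^2=(r_i/r_j)/Q_{ij}$ equals $1/(4c_{|i|}^2)$ if $i=j$, and is at most $\tau/(2c_3)$ otherwise. Hence $t_{ij}=O(\varepsilon)$ and $\rho=O(\varepsilon)$.

Choose $y$ with $y^2=z$, and replace $s$ by $s/\ell$ in (5). In the stated range, $\xi=ye^{-s/2}$ is bounded and $\varepsilon|s|/\ell\le1$. So
$$
g_{ij}(0)=\xi^{\nu_{ij}}e^{O(\varepsilon^2|s|/\ell)}=\xi^{\nu_{ij}}+O(\varepsilon),
\qquad
(1+t_{ij}\zeta)^{-2s/\ell}=e^{O(\varepsilon|s|/\ell)}=O(1).
$$
Thus $G=O(1)$, and (6) with $K=1$ gives
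$$
d(s/\ell,z)=\det(1-L_1)+O(\varepsilon).
$$

The entries of $L_1$ are $g_{ij}(0)$ for admissible $(i,j)$, and $0$ otherwise. Put $\xi_k=\xi^{n_k}$ and order the indices as $1,2,-1,-2$. Then $L_1=M+O(\varepsilon)$, where $M$ is the bounded matrix
$$
M=\begin{pmatrix}A&B\\B&A\end{pmatrix},\qquad
A=\begin{pmatrix}\xi_1^2&\xi_1\xi_2\\\xi_1\xi_2&\xi_2^2\end{pmatrix},\qquad
B=\begin{pmatrix}0&\xi_3\\\xi_3&0\end{pmatrix}.
$$
So $d(s/\ell,z)=\det(1-M)+O(\varepsilon)$. Finally,
$$
\begin{aligned}
\det(1-M)&=\det(1-A-B)\det(1-A+B)\\
&=\prod_{\pm}\Big((1-\xi_1^2)(1-\xi_2^2)-(\xi_1\xi_2\pm\xi_3)^2\Big)\\
&=(1-\xi_1^2-\xi_2^2-\xi_3^2)^2-4\xi_1^2\xi_2^2\xi_3^2 .
\end{aligned}
$$
This is $P(\xi^2)=P(ze^{-s})$. ∎

*Proof of (c).* Surround the zeros of $P(e^{-s})$ in $U$ by disjoint open discs whose closures lie in $U$. The rest of $\overline U$ is compact and contains no zero of $P(e^{-s})$. By (b), for large $\ell$ we have
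$$
|Z(s/\ell)-P(e^{-s})|<|P(e^{-s})|
$$
on that set. So $Z(s/\ell)$ has no zeros there, and by Rouché's theorem it has $N$ zeros in the discs.

For large $\ell$, the points $-\ell,-2\ell,\dots$ lie outside $U$. Since $\chi(X)=-1$, the divisor theorem shows that all $N$ zeros come from resonances, except for one at $s=0$ when $0\in U$. ∎

**Remark (no triangle condition).** The same argument finds the limit for the remaining triples of positive integers. Relabel so that $n_3\ge n_1+n_2$, and take the root $a>1$ in (2). Then $c_3>2h_1h_2$, so $a>5$, and
$$
|m_1\pm m_2|\asymp a\asymp e^{(l_3-l_1-l_2)/2}.
$$
Hence all $t_{ij}\to0$ and $Q_{1,\pm2}\asymp e^{l_3/2}$. For $y=1$ and bounded $s$, we again have $G=O(1)$, and $L_1$ tends to the matrix $M$ with $\xi_1\xi_2$ replaced by $\xi_3$. By (6), with $x=e^{-s}$,
$$
Z(s/\ell)\longrightarrow(1-x^{n_1})(1-x^{n_2})\big((1-x^{n_1})(1-x^{n_2})-4x^{n_3}\big)
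$$
locally uniformly in $s$. Part (c) then holds with this polynomial in place of $P$.
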